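\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\iv}{^{-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\title{Which sets are commutants of Bol loops?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The commutant of a loop consists of the elements that commute with everything.
Kinyon, Phillips and Vojt\v{e}chovsk\'y proved that in a finite Bol loop $Q$ of
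order prime to $3$ it generates an abelian group of order dividing $|Q|$. We
remove the hypothesis and prove a converse. In any Bol loop $Q$ the commutant
generates a commutative Moufang loop $M$ and is a union of cosets of the subloop
of squares of $M$. If $Q$ is finite, then $|M|$ divides $|Q|$. Every generating
union of such cosets that contains $1$ is a commutant. We also prove that in a
finite Bol loop all commutant elements of odd order are hypercentral. There is
no bound on their height in the upper central series, and every finite abelian
$2$-group lies in the commutant of a finite Bol loop with trivial center. The
examples solve a problem of the same authors on the right nucleus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ for
which all translations $L_a:x\mapsto ax$ and $R_a:x\mapsto xa$ are bijective.
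The translations generate the \emph{multiplication group} $\Mlt(Q)$. We compose
maps from right to left, and write $x\cdot yz$ for $x(yz)$. By a \emph{Bol loop}
we mean a loop with the identity
\[
x(y\cdot xz)=(x\cdot yx)z. \tag{\textsc{Bol}}
\]
The \emph{commutant} of $Q$ is
\[
C(Q)=\{c\in Q\mid L_c=R_c\}.
\]
The \emph{right nucleus} consists of all $a$ such that $x\cdot ya=xy\cdot a$ for
all $x,y$. The \emph{center} $Z(Q)$ consists of the commutant elements that
associate with all pairs of elements, in every position. The upper central
series is given by $Z_0(Q)=1$ and $Z_{i+1}(Q)/Z_i(Q)=Z(Q/Z_i(Q))$. For finite
$Q$, its last term is the \emph{hypercenter} $Z_\infty(Q)$.

Kinyon and Phillips \cite{KP} showed that $C(Q)$ is a subloop when $Q$ is a Bol
loop of odd order. Kinyon, Phillips and Vojt\v{e}chovsk\'y \cite{KPV} extended
this to all orders not divisible by $4$, and gave many examples in which $C(Q)$
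is not a subloop. For finite $Q$ of order prime to $3$, they proved that the
subloop $\sbl{C(Q)}$ is an abelian group of order dividing $|Q|$
\cite[Corollary 3.6]{KPV}. In a Moufang loop of such an order the commutant is
central. They asked whether in a Bol loop of such an order it can fail to lie in
the right nucleus \cite[Problem 3.8]{KPV}.

Our first aim is to describe the commutant with no hypothesis on $Q$. In
Theorems \ref{thm:structure} and \ref{thm:lagrange} we show that $M=\sbl{C(Q)}$
is always a commutative Moufang loop, that $C(Q)$ is stable under multiplication
by squares from $M$, and that $|M|$ divides $|Q|$ when $Q$ is finite. Thus
``prime to $3$'' in the result just quoted can be replaced by ``not divisible by
$81$'', and this is optimal. By Theorem \ref{thm:converse}, there is no further
restriction on the pair $(M,C(Q))$.

Our second aim is to find out how much centrality survives in Bol loops. In
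Theorem \ref{thm:hyper} we prove that every commutant element of odd order in a
finite Bol loop is hypercentral. This has content even for loops of prime power
order, since there are Bol loops of order $27$ with trivial center \cite{FK}. In
\S\ref{sec:exterior} we show that neither oddness nor finiteness can be dropped,
and that $Z_\infty$ cannot be replaced by any $Z_r$. The same examples answer
the question on the right nucleus affirmatively.

Some related work should be mentioned. Lagrange's theorem holds for Bol loops of
odd order \cite{FKP} and for finite Bruck loops \cite{BS}, so our divisibility
statement is known in those classes. Grishkov and Zavarnitsine \cite{GZ} showed
that the commutant need not be normal, even in a Moufang loop. Phillips
\cite{Ph} studied associator and inner mapping identities for commutant elements
of Bol loops. We know that paper only from its abstract, and claim no priority
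for elementary identities of this kind.

Here are the facts that we take from the literature. In a Bol loop, powers are
well defined, $L_{x^n}=L_x^n$, and a nonempty subset closed under products and
inverses is a subloop. A commutative Bol loop is Moufang. See \cite{Ro} and
\cite[\S1]{KPV}. In a commutative Moufang loop $M$, the squares form a normal
subloop $M^2$, and $M/M^2$ is an elementary abelian $2$-group. If $M$ is finite,
then $\Mlt(M)$ is nilpotent, and $M$ is the direct product of an abelian group
of order prime to $3$ and a loop of $3$-power order. The latter factor is
associative if its order is less than $81$. See \cite[Chap.~VIII]{Br}. For every
loop, $Z(Q)\cong Z(\Mlt(Q))$ \cite{Al}.

\begin{lemma}[{\cite{KP}, \cite[Lemmas 2.1 and 3.3(i)]{KPV}}]\label{lem:known}
Let $Q$ be a Bol loop and $a,b\in C(Q)$. Then $a^n\in C(Q)$ for all integers
$n$, $a^2b\in C(Q)$, and $L_a^3L_b=L_bL_a^3$.
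\end{lemma}

\begin{lemma}[{\cite[Corollary 4.4]{KPV}; see also \cite{GR}}]\label{lem:semi}
Let $F$ be an abelian group and $E$ a Bol loop. Let $\varphi:E\to\Aut(F)$
satisfy $\varphi_1=1$ and $\varphi_{x\cdot yx}=\varphi_x\varphi_y\varphi_x$. Then
\[
(u,x)(v,y)=(u+\varphi_x(v),xy)
\]
defines a Bol loop $Q(F,E,\varphi)$ on $F\times E$. An element $(u,x)$ is in its
commutant exactly when $x\in C(E)$, $\varphi_x=1$, and every $\varphi_y$
fixes~$u$.
\end{lemma}

\section{The subloop generated by the commutant}

In this section $Q$ is any Bol loop, $C=C(Q)$ and $M=\sbl{C}$. Put
\[
G=\sbl{L_c\mid c\in C},\qquad G_2=\sbl{L_c^2\mid c\in C},\qquad
G_3=\sbl{L_c^3\mid c\in C}.
\]
For $c\in C$ and $x,u\in Q$, (\textsc{Bol}) reads
\begin{equation}\label{eq:bolc}
c(x\cdot cu)=c^2x\cdot u,\qquad\text{that is,}\qquad R_{cu}=L_c\iv R_uL_c^2 .
\end{equation}

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(i)] $G_3$ is central in $G$, $G=G_3G_2$, and $G_2$ preserves $C$.
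\item[(ii)] $R_{z(d)}=zL_d$ for all $z\in G_3$ and $d\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:known} and $L_c=L_c^3L_c^{-2}$. Part (ii)
is clear for $z=1$. If it holds for $z$, then \eqref{eq:bolc} and (i) give
\[
R_{c^3\cdot z(d)}=L_c^{-3}zL_dL_c^6=L_c^3zL_d
\]
for every $c\in C$, so it holds for $L_c^3z$. Since $C$ is closed under
inverses, this proves (ii).
\end{proof}

\begin{theorem}\label{thm:structure}
The subloop $M$ is a commutative Moufang loop, and $m^2c\in C$ for all $m\in M$,
$c\in C$. Moreover, $R_m\in G$ and $R_{m^k}=R_m^k$ for all $m\in M$ and all
integers $k$.
\end{theorem}

\begin{proof}
Let $P=\{z(d)\mid z\in G_3,\ d\in C\}$. Then $C\subseteq P\subseteq M$, and $P$
is $G$-invariant by Lemma \ref{lem:G}(i). By Lemma \ref{lem:G}(ii),
\begin{equation}\label{eq:product}
z(d)\cdot z'(d')=z'L_{d'}z(d)=zz'(dd').
\end{equation}
The middle term lies in $P$, and the last term is symmetric in the two factors.
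Also $z\iv(d\iv)\in P$ is inverse to $z(d)$. So $P$ is a commutative subloop.
Hence $P=M$, and $M$ is Moufang.

Let $m=z(d)$. By \eqref{eq:product}, $m^k=z^k(d^k)$, and so
$R_{m^k}=z^kL_d^k=R_m^k$. As $z^2$ is a product of sixth powers $L_c^6$, we have
$R_{m^2}=z^2L_d^2\in G_2$. Thus $R_{m^2}$ preserves $C$.
\end{proof}

\begin{theorem}\label{thm:lagrange}
If $Q$ is finite, then $G$ is nilpotent and $|M|$ divides $|Q|$.
\end{theorem}

\begin{proof}
Let $\Gamma\le G\times G\times G$ be generated by the triples
$(L_c^2,L_c\iv,L_c)$ with $c\in C$. By \eqref{eq:bolc}, the generators satisfy
\[
\alpha(x)\beta(y)=\gamma(xy)\qquad(x,y\in Q),
\]
and hence so does every $(\alpha,\beta,\gamma)\in\Gamma$. Restricting $\alpha$
to $M$ gives a homomorphism $\Gamma\to\Mlt(M)$. Let $(\alpha,\beta,\gamma)$ be
in its kernel. Taking $x=1$ gives $\beta=\gamma$, and then taking $x\in C$ gives
$\gamma\in Z(G)$. The third projection maps $\Gamma$ onto $G$. So $G/Z(G)$ is a
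quotient of a subgroup of the nilpotent group $\Mlt(M)$, and $G$ is nilpotent.

Let $p$ be a prime, $M_p$ the $p$-primary factor of $M$, and $P$ the Sylow
$p$-subgroup of $G$. For $m\in M_p$, the map $R_m$ is a $p$-element of $G$ by
Theorem \ref{thm:structure}, so it lies in $P$. The $P$-orbit of any $x\in Q$
therefore contains $xM_p$. Its length is a power of $p$ that is at least
$|M_p|$, and so is a multiple of $|M_p|$. Summing over the orbits, we see that
$|M_p|$ divides $|Q|$.
\end{proof}

\begin{corollary}
If $Q$ is finite and $81\nmid|Q|$, then $\sbl{C(Q)}$ is an abelian group of
order dividing $|Q|$.
\end{corollary}

This fails for every multiple of $81$: take the product of a cyclic group and a
nonassociative commutative Moufang loop of order $81$. We also recover the
subloop theorems of \cite{KP,KPV} for finite loops. Indeed, if $4\nmid|Q|$, then
$|M:M^2|\le2$, and since $C$ is a union of cosets of $M^2$ that contains $1$ and
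generates $M$, we get $C=M$.

\section{Commutant elements of odd order}

In this section $Q$ is a finite Bol loop and $p$ is an odd prime. We will place
the translations by $p$-elements of $C(Q)$ in a normal $p$-subgroup of
$\Mlt(Q)$, and then show that $\Mlt(Q)$ acts on this subgroup as a $p$-group. We
write $[g,h]=ghg\iv h\iv$.

We use the group generated by the Bol reflections (see \cite{FN}), in the
following form. Let $Q'=\{y'\mid y\in Q\}$ be a disjoint copy of $Q$, and let
$\Omega=Q\cup Q'$. For $x\in Q$, let $\sigma_x$ be the involution of $\Omega$
that interchanges $y'$ and $xy$ for every $y$. Put
\[
\Sigma=\{\sigma_x\mid x\in Q\},\qquad W=\sbl{\Sigma},\qquad
\sigma=\sigma_1,\qquad t_x=\sigma_x\sigma .
\]
By (\textsc{Bol}), $\sigma_x\sigma_y\sigma_x=\sigma_{x\cdot y\iv x}$, so $\Sigma$
is closed under conjugation in $W$. A point of $Q$ and a point of $Q'$ are
interchanged by exactly one member of $\Sigma$. The $t_x$ generate the subgroup
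$W^+$ of $W$ that preserves $Q$.

For $\tau\in\Sigma$, let $K_\tau=\Sigma\tau=\tau\Sigma$. This set is closed
under powers and under $(X,Y)\mapsto XYX$. It is sharply transitive on each of
$Q$ and $Q'$, and $\tau$ inverts each of its members. Say that $a\in K_\tau$
\emph{commutes at} $(\tau,b)$, where $b\in\Omega$, if
\[
aX(b)=Xa(b)\qquad\text{for all }X\in K_\tau .
\]
If $c\in C(Q)$, then $t_c$ commutes at $(\sigma,1)$ and has the same order
as~$c$.

\begin{lemma}\label{lem:basic}
Let $a$ commute at $(\tau,b)$, and let $X,Y\in K_\tau$.
\begin{enumerate}
\item[(i)] All powers of $a$ commute at $(\tau,b)$ and at $(\tau,\tau(b))$.
\item[(ii)] $[X,a]$ fixes $b$ and centralizes $\tau$, $a$ and $X$. In
particular, $\sbl{a,X}$ is nilpotent of class at most $2$.
\item[(iii)] If $[X,a]=1$, then $X$ centralizes $[Y,a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The condition for $a$, applied to $a\iv Xa\iv$, is the condition for $a\iv$.
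If $a^i$ commutes at $(\tau,b)$, applying this to $aXa$ gives
$Xa^{i+1}(b)=a^iXa(b)=a^{i+1}X(b)$. So all powers commute at $(\tau,b)$.
Conjugation by $\tau$ gives the second claim.

(ii) By (i), $a^iX^j(b)=X^ja^i(b)$ for all $i,j$. These points thus form an
orbit of $\sbl{a,X}$ on which $a$ and $X$ commute. The derived subgroup $D$ of
$\sbl{a,X}$ fixes all of them. Since $\tau$ normalizes $D$, the point $\tau(b)$
is fixed as well. Now $\tau$, $a\tau$ and $X\tau$ are the unique members of
$\Sigma$ sending $\tau(b)$ to $b$, $a(b)$ and $X(b)$, respectively. So $D$
centralizes all three.

(iii) Here $X[Y,a]X\iv=[XYX,a]$, which fixes $b$. So $[Y,a]$ fixes $X\iv(b)$ as
well as $\tau(b)$. Hence it centralizes $X\iv\tau$, and therefore $X$.
\end{proof}

The next lemma is essentially Glauberman's; compare \cite{G2}. It rests on his
$Z^*$-theorem \cite{G1}: if $s$ is an involution of a finite group $H$ and every
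$[g,s]$ has odd order, then $s$ is central modulo the largest normal subgroup of
odd order of $H$.

\begin{lemma}\label{lem:glaub}
Let $H$ be a finite group and $s\in H$ with $s^2=1$. If all $[g,s]$, $g\in H$,
are $p$-elements, then they generate a $p$-group.
\end{lemma}

\begin{proof}
Let $O$ be the largest normal subgroup of odd order. The $Z^*$-theorem and the
Frattini argument give $H=OC_H(s)$. For each prime $q$, the number of Sylow
$q$-subgroups of $O$ is odd, so $s$ normalizes one of them, say $O_q$. For
$q\ne p$, the hypothesis forces $s$ to centralize $O_q$. Hence $O=O_pC_O(s)$ and
$H=O_pC_H(s)$. So every $[g,s]$ lies in $O_p$.
\end{proof}

Let $\cC_\tau$ be the set of $p$-elements that commute at $(\tau,b)$ for some
$b\in\Omega$. Since $g\cC_\tau g\iv=\cC_{g\tau g\iv}$, the subgroup
\[
N=\sbl{\cC_\tau\mid\tau\in\Sigma}
\]
is normal in $W$. It is contained in $W^+$.

\begin{proposition}\label{prp:N}
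\begin{enumerate}
\item[(i)] For each $\tau\in\Sigma$, the group $N$ is generated by the elements
$d$ and $[X,d]$ with $d\in\cC_\tau$, $X\in K_\tau$.
\item[(ii)] $N$ is a $p$-group.
\item[(iii)] $W^+$ induces a $p$-group of automorphisms of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $a\in\cC_\rho$ have order $m$ and commute at $(\rho,b)$. Put
$X=\tau\rho\in K_\rho\cap K_\tau$. By Lemma \ref{lem:basic}(ii),
$[X^m,a]=[X,a^m]=1$. So $\rho'=X^m\rho\in\Sigma$ inverts $a$. With $h=(m+1)/2$
we get $a\rho'=a^h\rho'a^{-h}\in\Sigma$, that is, $a\in K_{\rho'}$. As
$K_{\rho'}=X^mK_\rho$ and $X^m$ centralizes $a$, the element $a$ commutes at
$(\rho',b)$. For $j=(1-m)/2$ we have $X^j\rho'X^{-j}=X^{2j+m}\rho=\tau$. Hence
$d=X^jaX^{-j}$ lies in $\cC_\tau$, and $a=[X^{-j},d]\,d$.

(ii) Let $B=\sbl{\cC_\tau}$. The commutators in (i) centralize $\tau$, so they
normalize $B$. Thus $B$ is normal in $N$. If $X\in K_\tau$ is a $p$-element and
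$d\in\cC_\tau$, then $dXd\in K_\tau$ is a $p$-element, because $\sbl{d,X}$ is
nilpotent. For $g=d_1\cdots d_k$ with $d_i\in\cC_\tau$, it follows by induction
that
\[
[g\tau,\tau]=[g,\tau]=d_1\cdots d_kd_k\cdots d_1
\]
is a $p$-element. By Lemma \ref{lem:glaub}, applied to $B\sbl{\tau}$, these
elements generate a $p$-group. It contains every $d^2$, so it is $B$. Thus $N$
is generated by normal $p$-subgroups.

(iii) Let $X\in K_\sigma$ and $m=|N|$. Then $X^m$ centralizes $\cC_\sigma$ by
Lemma \ref{lem:basic}(ii). By (i) and Lemma \ref{lem:basic}(iii), it centralizes
$N$. So every member of $K_\sigma$ acts on $N$ as a $p$-element. This includes
all $[g,\sigma]$ with $g\in W$, whose images in $\Aut(N)$ therefore generate a
$p$-group by Lemma \ref{lem:glaub}. That group contains the image of
$[X,\sigma]=X^2$, and hence that of $X$.
\end{proof}

We now pass to linear algebra. Let $V=N/\Phi(N)$ be the Frattini quotient,
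regarded as an $\FF_pW$-module. We use the same letter for $d\in\cC_\tau$ and
its image in $V$. The image of $[X,d]$ is $(X-1)d$. By Proposition
\ref{prp:N}(i) and Lemma \ref{lem:basic}(ii), the $(-1)$-eigenspace of $\tau$ is
spanned by $\cC_\tau$, and its $1$-eigenspace is spanned by the $(X-1)d$ with
$X\in K_\tau$, $d\in\cC_\tau$.

Let $U$ and $V^+$ be the $(-1)$-eigenspace and the $1$-eigenspace of $\sigma$.
Call an operator on $V$ \emph{even} if it commutes with $\sigma$, and \emph{odd}
if it anticommutes with $\sigma$. Thus an odd operator maps $U$ into $V^+$ and
$V^+$ into $U$. For $X\in K_\sigma$, the operator $\widehat X=(X-X\iv)/2$ is
odd. Let $\fm$ be the linear span of the $\widehat X$. By Proposition
\ref{prp:N}(iii), the associative algebra (without unit) generated by $\fm$ is
nilpotent.

\begin{lemma}\label{lem:ident}
\begin{enumerate}
\item[(i)] Every $X\in K_\sigma$ acts on $V$ as
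$1+\widehat X+\frac12\widehat X^2$.
\item[(ii)] For all $x,y\in\fm$, we have $xyx\in\fm$, and the operators $x^2$,
$xy+yx$ and $(xy)^2$ vanish on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:basic}(ii), $(X-1)^2U=0$. Since
$\widehat XV^+\subseteq U$, we get $(X-1)^2\widehat X=0$ on $V$. As $X$ is
unipotent, $X+1$ is invertible, and so $n=X-1$ satisfies $n^3=0$. Then
$\widehat X=n-\frac12n^2$ and $\widehat X^2=n^2$.

(ii) For $\tau\in\Sigma$, let $\pi_\tau=(1-\tau)/2$. If $\rho=X\tau\in\Sigma$
and $d\in\cC_\tau$, then $\pi_\rho d=d+\frac12(X-1)d$, so $\pi_\tau\pi_\rho d=d$.
Thus
\begin{equation}\label{eq:idem}
\pi_\tau\pi_\rho\pi_\tau=\pi_\tau\qquad(\tau,\rho\in\Sigma).
\end{equation}
Let $\cJ$ be the span of all differences $\pi_\tau-\pi_\rho$. Expanding
$\pi_{\tau\rho\tau}=(1-2\pi_\tau)\pi_\rho(1-2\pi_\tau)$ with \eqref{eq:idem}, we
find
\[
\pi_\tau\pi_\rho+\pi_\rho\pi_\tau
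=2\pi_\tau+\tfrac12(\pi_\rho-\pi_{\tau\rho\tau})\in2\pi_\sigma+\cJ .
\]
By bilinearity, $\cJ$ is closed under $j\circ k=jk+kj$. With $j$ and $k$ it
therefore contains $j^2$ and $jkj=\frac12(j\circ(j\circ k)-j^2\circ k)$.

By \eqref{eq:idem}, $\pi_\sigma\cJ\pi_\sigma=0$, so the even elements of $\cJ$
vanish on $U$. Since $\cJ$ is spanned by the $(X-1)\sigma$ with $X\in K_\sigma$,
its odd elements form the space $\fm\sigma$. Take $j=x\sigma$ and $k=y\sigma$.
From $jkj=-xyx\sigma$ we get $xyx\in\fm$. The even elements $j^2=-x^2$ and
$jk^2j=xy^2x$ vanish on $U$. Linearization gives $xy=-yx$ on $U$, and then
$(xy)^2=-xy^2x=0$ on $U$.
\end{proof}

To bring in the right translations, we compare two actions of $W^+$ on $Q$. Let
$\lambda(g)$ be the restriction of $g$ to $Q$, and define $\mu(g)$ by
$g\sigma_xg\iv=\sigma_{\mu(g)(x)}$. Then $\lambda(t_x)=L_x$ and
$\mu(t_x)=L_xR_x$. Hence
\begin{equation}\label{eq:mlt}
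\Mlt(Q)=\sbl{\lambda(W^+),\mu(W^+)}.
\end{equation}
Since $\mu(g)(x)=g\sigma_xg\iv(1')$, we have
\begin{equation}\label{eq:agree}
\mu(g)=\lambda(g)\quad\text{whenever }g(1')=1'.
\end{equation}
For $a\in\cC_\tau$, Lemma \ref{lem:basic}(i) lets us choose $b\in Q'$ such that
$a$ commutes at $(\tau,b)$. Let $Y\in K_\tau$ be the element with $Y(b)=1'$. We
call $(b,Y)$ a \emph{base} for $a$. By Lemma \ref{lem:basic}(ii), $[Y,a]$
fixes~$1'$.

\begin{lemma}\label{lem:two}
If $(b,Y)$ is a base for $a\in\cC_\tau$, then $\mu(a)=\lambda([Y,a]a^2)$.
Consequently $\lambda(N)=\mu(N)$, and this $p$-group is normal in $\Mlt(Q)$.
\end{lemma}

\begin{proof}
Let $x\in Q$, and write $\sigma_x=\tau X$ with $X\in K_\tau$. Since $a\iv$
commutes at $(\tau,b)$ and $Y,YXY\in K_\tau$,
\begin{align*}
\sigma_xa\iv(1')&=\tau Xa\iv Y(b)=\tau XYa\iv(b),\\
YaY\iv\sigma_x(1')&=\tau Y\iv a\iv YXY(b)=\tau XYa\iv(b).
\end{align*}
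Hence $\mu(a)(x)=aYaY\iv(x)=[Y,a]a^2(x)$. By \eqref{eq:agree}, it follows that
$\lambda(a^2)=\mu([Y,a]\iv a)$. As $a$ has odd order, the two formulas give
$\mu(N)=\lambda(N)$. Normality follows from \eqref{eq:mlt}.
\end{proof}

Put $\overline N=\lambda(N)$ and $\overline V=\overline N/\Phi(\overline N)$. An
epimorphism of finite $p$-groups maps Frattini subgroup onto Frattini subgroup.
So $\lambda$ and $\mu$ induce linear surjections $V\to\overline V$, which we
denote by the same letters. Their difference is governed by one more odd
operator.

\begin{lemma}\label{lem:e}
There are an odd operator $e$ on $V$ and a basis of $U$ such that:
\begin{enumerate}
\item[(i)] for each basis vector $d$, some $y\in\fm$ agrees with $e$ on $d$ and
on $\fm d$;
\item[(ii)] $\mu=\lambda\kappa$, where $\kappa=2+e$ on $U$ and
$\kappa=1-e-e^2$ on $V^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the image in $V$ of the stabilizer of $1'$ in $N$. By
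\eqref{eq:agree}, $\lambda=\mu$ on $T$. Choose a basis of $U$ from $\cC_\sigma$.
For a basis vector $d$ with base $(b,Y)$, put $y=\widehat Y$ and define $ed=yd$.
This is the image of $[Y,d]$, so it lies in $T\cap V^+$. By Lemma \ref{lem:two},
\begin{equation}\label{eq:onU}
\mu(u)=\lambda(2u+eu)\qquad(u\in U).
\end{equation}

We claim that $V=U\oplus T$. Let $S$ be the image in $\overline V$ of the
stabilizer of $1$ in $\overline N$. Both $\lambda$ and $\mu$ map $\Phi(N)$ onto
$\Phi(\overline N)$. So $\lambda\iv(S)$ is the image of the stabilizer of $1$ in
$N$, which is $\sigma T$. Likewise $\mu\iv(S)$ is the image of $C_N(\sigma)$,
which is $V^+$. In particular, $\mu$ induces an isomorphism
$U\to\overline V/S$. Since $\lambda(eu)=\mu(eu)\in S$, equation \eqref{eq:onU}
shows that $\lambda$ does so too. Thus $V=U\oplus\sigma T$, and applying
$\sigma$ proves the claim.

For $v\in V^+$, define $ev$ to be the unique vector of $U$ with $v+ev\in T$.
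Then $\mu(v+ev)=\lambda(v+ev)$, and \eqref{eq:onU} gives
$\mu(v)=\lambda(v-ev-e^2v)$. This proves (ii).

For (i), let $d$, $b$, $Y$, $y$ be as above. The space $\fm d$ is spanned by the
images of the $[X,d]$ with $X\in K_\sigma$, and these fix $b$. Hence
$Y\fm d\subseteq T$. Let $z\in\fm$ and $w=yzy\in\fm$. By Lemma \ref{lem:ident},
$ywd=y^2(zyd)=0$, so $wd=Ywd\in T$. Also $y^2zd=-wd$. Therefore
\[
zd+yzd=Yzd+\tfrac12wd\in T,
\]
which says that $ezd=yzd$.
\end{proof}

\begin{lemma}\label{lem:nil}
The space $\fn=\fm+\FF_pe$ generates a nilpotent associative algebra.
\end{lemma}

\begin{proof}
Let $i\in\fn$, $z\in\fm$, and let $d$ be a basis vector. By Lemma
\ref{lem:e}(i), some $x\in\fm$ agrees with $i$ on $d$ and on $\fm d$. Lemma
\ref{lem:ident}(ii) gives
\[
i^2d=x^2d=0,\qquad (iz)^2d=i(zxz)d=(xz)^2d=0 .
\]
So the bilinear map $\theta(i,j)=ij|_U$ on $\fn$ is alternating. As $\fm$ has
codimension at most $1$ in $\fn$, each of its values has the form $\theta(i,z)$
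with $z\in\fm$, and so has square zero. By linearization, two values of $\theta$
with an argument in common anticommute.

Let $F$ be a composition factor of $U$ for the operators $\theta(i,j)$. We show
that they all vanish on $F$. Suppose not, and let $\mathcal B$ be the nilpotent
algebra generated by $\fm$. Choose $z\in\fm\cap\mathcal B^k$ such that
$\theta(\fn,z)F\ne0$, with $k$ as large as possible. The operators
$\theta(i,z)$, $i\in\fn$, anticommute and have square zero. So their common
kernel $F_0$ in $F$ is nonzero.

Fix $f\in F_0$ and $y\in\fm$, and put $\beta(i,j)=\theta(i,z)\theta(j,y)f$ for
$i,j\in\fn$. Then $\beta(i,i)=-\theta(i,y)\theta(i,z)f=0$, so $\beta$ is
alternating. If $j\in\fm$, then $zjy+yjz$ lies in $\fm\cap\mathcal B^{k+2}$, by
linearizing $xjx\in\fm$. The choice of $k$ gives
\[
0=\theta(i,zjy+yjz)f=\beta(i,j)+\theta(i,y)\theta(j,z)f=\beta(i,j).
\]
An alternating map that vanishes on $\fn\times\fm$ is zero. Hence
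$\theta(j,y)f\in F_0$ for all $j\in\fn$. So $F_0$ is invariant and $F_0=F$,
contrary to the choice of $z$.

It follows that every product of $\dim U$ values of $\theta$ is zero. Hence
every product of $2\dim U+1$ elements of $\fn$ vanishes on both $U$ and $V^+$.
\end{proof}

\begin{theorem}\label{thm:hyper}
In a finite Bol loop $Q$, every element of odd order of $C(Q)$ lies in
$Z_\infty(Q)$.
\end{theorem}

\begin{proof}
The loop $Q/Z_\infty(Q)$ has trivial center, and commutant elements map to
commutant elements. Since commutants are closed under powers, it suffices to
show that $Z(Q)\ne1$ whenever $C(Q)$ has an element $c$ of odd prime order $p$.
In that case $1\ne L_c\in\overline N$.

Put $V_0=V$, and let $V_{i+1}$ be the span of $\fn V_i$. These
$\sigma$-invariant subspaces descend to $0$ by Lemma \ref{lem:nil}. By Lemma
\ref{lem:ident}(i), $W^+$ acts trivially on each $V_i/V_{i+1}$. The map $\kappa$
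of Lemma \ref{lem:e} preserves every $V_i$. On $V_i/V_{i+1}$ it acts as $2$ and
$1$ on the two eigenspaces of $\sigma$. So $\kappa V_i=V_i$, and
$\mu(V_i)=\lambda(V_i)$.

Thus $\lambda(W^+)$ and $\mu(W^+)$ act trivially on the factors of one and the
same chain $\lambda(V_i)$ in $\overline V$. By \eqref{eq:mlt}, $\Mlt(Q)$ induces
a $p$-group on $\overline V$. By Burnside's theorem on automorphisms that are
trivial on the Frattini quotient, it induces a $p$-group on $\overline N$. It
therefore centralizes a nonidentity element of $\overline N$. So
$Z(\Mlt(Q))\ne1$, and $Z(Q)\ne1$.
\end{proof}

\begin{corollary}\label{cor:centerless}
If $Q$ is a finite Bol loop with trivial center, then $\sbl{C(Q)}$ is an abelian
$2$-group. In particular, a Bol loop of odd order has trivial commutant if and
only if it has trivial center.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:hyper}, the commutative Moufang loop $\sbl{C(Q)}$ is
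generated by $2$-elements. So it equals its $2$-primary factor.
\end{proof}

\section{Constructions with a prescribed commutant}

Call a pair $(M,S)$ \emph{admissible} if $M$ is a commutative Moufang loop and
$S$ is a union of cosets of $M^2$ that contains $1$ and generates $M$. A Bol
loop $Q$ \emph{realizes} $(M,S)$ if $M$ is a subloop of $Q$ and $C(Q)=S$. The
first construction below extends \cite[Propositions 5.7 and 5.8]{KPV}.

\begin{theorem}\label{thm:converse}
Let $M$ be a loop generated by a subset $S$. Then $(M,S)$ is realized by a Bol
loop if and only if it is admissible. If it is admissible, $M$ is finite and
$S\ne M$, then it is realized by a Bol loop of order $n|M|$ for every positive
integer $n$ not dividing $256$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{thm:structure}. Let $(M,S)$ be admissible. If $S=M$,
take $Q=M$. So assume $S\ne M$. For $j\ge0$, let $E=M\times\ZZ_2^j$, with $M$
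identified with the first factor. Put $\varepsilon(x)=0$ for $x\in S$ and
$\varepsilon(x)=1$ for $x\in E\setminus S$. Since $x\cdot yx=x^2y$ and
$x^2\in M^2$,
\begin{equation}\label{eq:eps}
\varepsilon(x\cdot yx)=\varepsilon(y)\qquad(x,y\in E).
\end{equation}

Let $m\ge3$ be odd, and let $\varphi_x$ be multiplication by
$(-1)^{\varepsilon(x)}$ on $\ZZ_m$. By \eqref{eq:eps} and Lemma \ref{lem:semi},
$Q(\ZZ_m,E,\varphi)$ is a Bol loop with commutant $\{0\}\times S$. This proves
sufficiency, and gives every $n=2^jm$ that is not a power of $2$.

It remains to construct a loop of order $512|E|$. Let $A=\FF_4[t]/(t^3)$, fix
$\omega\in\FF_4\setminus\FF_2$, and put $\iota=1+\omega t^2$. Consider the
matrices
\[
s_0=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
s_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad X=s_1s_0,
\]
acting on the module $A^2$ of column vectors. We have $X^2=1+tX$ and
$X^4=1+t^2$. So $X$ has order $8$, and order $4$ modulo $t^2$.

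The noncentral involutions of $D=\sbl{s_0,s_1}\times\sbl{\iota}$ are the
elements $gs_0$ with $g\in\sbl{X,\iota}$. They form four classes, represented by
$s_0$, $s_1$, $\iota s_0$, $\iota s_1$. To these representatives assign the
submodules $\ell(s)$ spanned, respectively, by
\[
(1,0),\qquad(0,1),\qquad(1,\omega t),\qquad(\omega t^2,1).
\]
In each case, direct multiplication shows that $s$ fixes $\ell(s)$ pointwise and
that $(1+s)A^2\subseteq\ell(s)$. The centralizer of $s$ in $D$ is generated by
$s$ and the scalars $X^4$, $\iota$. So we may extend the assignment by
$\ell(hsh\iv)=h\ell(s)$ for $h\in D$.

Write $(u;g)$ for the affine map $v\mapsto u+gv$. If $u\in\ell(s)$ and
$u'\in\ell(s')$, then
\[
(u;s)(u';s')(u;s)=\bigl(su'+(1+ss's)u;\ ss's\bigr),
\]
and the vector on the right lies in $\ell(ss's)$. So these involutions form a
set closed under conjugation by its members. Multiplying on the right by its
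member $(0;s_0)$, we see that the maps $(u;g)$ with $u\in\ell(gs_0)$ form a set
closed under $(a,b)\mapsto aba$.

Let $H=A(1,\omega)$. Modulo $t$, the group $D$ and all $\ell(s)$ are defined
over $\FF_2$, while $H$ is not. Hence $A^2=\ell(s)\oplus X^kH$ for all $s$ and
$k$. Let $Q$ be the set of triples $(v+X^kH,k,y)$ with $v\in A^2$, $k\in\ZZ_8$,
$y\in E$. It has $64\cdot8\cdot|E|$ elements. Given $i\in\ZZ_8$ and $x\in E$, put
$g=X^i\iota^{\varepsilon(x)}$, and for $u\in\ell(gs_0)$ define
\[
P_{u,i,x}:(v+X^kH,k,y)\mapsto(u+gv+X^{i+k}H,\ i+k,\ xy).
\]
These permutations form a sharply transitive set containing the identity. By the
previous paragraph and \eqref{eq:eps}, it is closed under $(a,b)\mapsto aba$. So
it is the set of left translations of a Bol loop on $Q$ with neutral element
$(H,0,1)$. The triples $(H,0,x)$ form a copy of $E$.

The loop elements with translations $P_{u,i,x}$ and $P_{u',i',x'}$ commute if
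and only if
\begin{equation}\label{eq:comm}
(g+1)u'+(g'+1)u\in X^{i+i'}H .
\end{equation}
In particular, $S\subseteq C(Q)$. Conversely, suppose that the first element is
in $C(Q)$. Put $f=(1,0)$. Taking $(u',i',x')=(f,0,1)$ in \eqref{eq:comm} gives
$(\iota^{\varepsilon(x)}+X^{-i})f\in H$. Modulo $t^2$, this vector has entries in
$\FF_2[t]/(t^2)$, and the only such vector in the reduction of $H$ is $0$. As
$f,Xf$ is a basis, $X^i\equiv1$ modulo $t^2$. So $4\mid i$ and $g$ is a scalar.
Now $(g+1)f\in H$ forces $g=1$. Thus $i=0$, $x\in S$, and $u=rf$ for some
$r\in A$. Finally, $(u',i',x')=(0,1,1)$ gives $r(1+X\iv)f=r(t,1)\in H$, whence
$r=0$. So $C(Q)=S$.
\end{proof}

Some small values of $n$ must be excluded. Clearly $n=1$ is impossible. So is
$n=2$ when $|M|=4$, since the commutant of a Bol loop of order $8$ is a subloop
\cite[\S5]{KPV}. We have not settled the remaining indices.

\begin{problem}
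Which finite admissible pairs $(M,S)$ with $S\ne M$ are realized in order
$2^j|M|$, for $1\le j\le8$?
\end{problem}

\section{Constructions based on exterior algebras}\label{sec:exterior}

Let $n\ge2$ and $r\ge1$. Let $\Lambda=\bigoplus_i\Lambda^i$ be the exterior
algebra over $\ZZ_n$ on generators $e_1,\dots,e_{2r}$, and let $\Lambda^+$ be
its even part, a commutative ring. On $E(n,r)=\Lambda^1\times\Lambda^+$ define
\[
(u,a)(v,b)=\bigl(u+v,\ (1+uv)a+(1+2uv)b\bigr).
\]
For $n=3$ this is a version of Bruck's construction of commutative Moufang loops
from exterior algebras \cite[Chap.~VIII]{Br}.

\begin{proposition}\label{prp:ext}
$E=E(n,r)$ is a Bol loop, and $\{0\}\times\Lambda^+\subseteq C(E)$. The element
$(0,1)$ has order $n$ and is not in $Z_r(E)$. If $n>2$, it is not in the right
nucleus.
\end{proposition}

\begin{proof}
Since $(uv)^2=0$, the elements $1+uv$ and $1+2uv$ are units. So $E$ is a loop
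with neutral element $(0,0)$. Let $x=(u,a)$, $y=(v,b)$, $z=(w,c)$. The product
of any two of $uv$, $uw$, $vw$ is zero. Using this, both sides of (\textsc{Bol})
have first coordinate $2u+v+w$ and second coordinate
\[
(2+uv+4uw+2vw)a+(1+uv+2uw+vw)b+(1+4uw+2vw)c .
\]
Clearly $(0,a)(v,b)=(v,a+b)=(v,b)(0,a)$.

Now let $x=(u,0)$, $y=(v,0)$ and $d=(0,a)$. Then
\begin{equation}\label{eq:assoc}
dx\cdot y=(0,uva)(d\cdot xy),\qquad x\cdot yd=(0,2uva)(xy\cdot d).
\end{equation}
The second equation gives the claim on the right nucleus. By the first,
$(0,a)\in Z_{i+1}(E)$ implies $(0,uva)\in Z_i(E)$. If $(0,1)$ were in $Z_r(E)$,
we would get $e_1\cdots e_{2r}=0$, which is false.
\end{proof}

So no fixed term of the upper central series suffices in Theorem
\ref{thm:hyper}, for any odd prime. The case $r=1$, with $n=4$ or $n=5$ for
instance, solves \cite[Problem 3.8]{KPV}.

\begin{corollary}
For every $n>2$, there is a Bol loop of order $n^4$ whose commutant is not
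contained in its right nucleus.
\end{corollary}

\begin{example}
Let $n$ be an odd prime, and use infinitely many generators $e_i$. Suppose that
$(u,a)$ is central. Comparing the two bracketings of $(0,1)(u,a)(v,0)$ gives
$uv=0$ for all $v$, so $u=0$. Then \eqref{eq:assoc} gives $a=0$. This Bol loop
has trivial center, and its commutant has elements of order $n$. So Theorem
\ref{thm:hyper} does not extend to infinite loops.
\end{example}

Finally, we show that the $2$-group in Corollary \ref{cor:centerless} can have
arbitrarily large exponent and rank.

\begin{theorem}
A finite loop embeds in the commutant of a finite Bol loop with trivial center
if and only if it is an abelian $2$-group.
\end{theorem}

\begin{proof}
Necessity is Corollary \ref{cor:centerless}. Centers and commutants of direct
products are computed factor by factor. So it suffices to find, for each
$k\ge1$, a finite Bol loop with trivial center and a commutant element of order
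$2^k$.

Let $E=E(2^k,k)$ and $I=\bigoplus_{i=0}^k2^i\Lambda^{2i}$. Then $1\in I$,
$I\cap\Lambda^{2k}=0$, and $2uvI\subseteq I$ for all $u,v\in\Lambda^1$. By the
last property, every left translation of $E$ induces a permutation of
$\Delta=\Lambda^1\times(\Lambda^+/I)$. These permutations act transitively, and
$L_{(u,a)}$ induces the identity exactly when $u=0$ and $a\in I$.

Let $F$ be the group of functions $\Delta\to\ZZ_5$ whose values sum to zero, and
let $\varphi_x\in\Aut(F)$ be induced by $L_x$. By (\textsc{Bol}), $\varphi$
satisfies the hypotheses of Lemma \ref{lem:semi}. The symmetric group of
$\Delta$ acts faithfully on $F$. A function in $F$ fixed by all $\varphi_x$ is
constant, and hence zero, because $|\Delta|$ is a power of $2$. So
$Q=Q(F,E,\varphi)$ has commutant
\[
C(Q)=\{(0,(0,a))\mid a\in I\}.
\]
The element with $a=1$ has order $2^k$.

If $(0,(0,a))$ is central in $Q$, then $(0,a)$ is central in $E$. By
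\eqref{eq:assoc}, $e_ie_ja=0$ for all $i,j$. A monomial of even degree less than
$2k$ omits at least two generators, so $a\in\Lambda^{2k}$. Since $a\in I$, we
get $a=0$. Thus $Z(Q)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~A.~Albert, Quasigroups.~I, \emph{Trans. Amer. Math. Soc.}
\textbf{54} (1943), 507--519.

\bibitem{BS} B.~Baumeister and A.~Stein, The finite Bruck loops,
\emph{J. Algebra} \textbf{330} (2011), 206--220.

\bibitem{Br} R.~H.~Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

\bibitem{FK} T.~Foguel and M.~Kinyon, Uniquely $2$-divisible Bol loops,
arXiv:0910.2429.

\bibitem{FKP} T.~Foguel, M.~K.~Kinyon and J.~D.~Phillips, On twisted subgroups
and Bol loops of odd order, \emph{Rocky Mountain J. Math.} \textbf{36} (2006),
183--212.

\bibitem{FN} M.~Funk and P.~T.~Nagy, On collineation groups generated by Bol
reflections, \emph{J. Geom.} \textbf{48} (1993), 63--78.

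\bibitem{G1} G.~Glauberman, Central elements in core-free groups,
\emph{J. Algebra} \textbf{4} (1966), 403--420.

\bibitem{G2} G.~Glauberman, On loops of odd order II, \emph{J. Algebra}
\textbf{8} (1968), 393--414.

\bibitem{GR} E.~G.~Goodaire and D.~A.~Robinson, Semi-direct products and Bol
loops, \emph{Demonstratio Math.} \textbf{27} (1994), 573--588.

\bibitem{GZ} A.~N.~Grishkov and A.~V.~Zavarnitsine, On the commutative center of
Moufang loops, arXiv:1711.07001.

\bibitem{KP} M.~K.~Kinyon and J.~D.~Phillips, Commutants of Bol loops of odd
order, \emph{Proc. Amer. Math. Soc.} \textbf{132} (2004), 617--619.

\bibitem{KPV} M.~K.~Kinyon, J.~D.~Phillips and P.~Vojt\v{e}chovsk\'y, When is
the commutant of a Bol loop a subloop?, \emph{Trans. Amer. Math. Soc.}
\textbf{360} (2008), 2393--2408. Numbering as in arXiv:math/0601363.

\bibitem{Ph} J.~D.~Phillips, The commingling of commutativity and associativity
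in Bol loops, \emph{Comment. Math. Univ. Carolin.} \textbf{57} (2016), 555--565.

\bibitem{Ro} D.~A.~Robinson, Bol loops, \emph{Trans. Amer. Math. Soc.}
\textbf{123} (1966), 341--354.

\end{thebibliography}

\end{document}
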